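\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\dA}{\mathbb A}\newcommand{\dB}{\mathbb B}\newcommand{\dC}{\mathbb C}
\newcommand{\dQ}{\mathbb Q}\newcommand{\dR}{\mathbb R}\newcommand{\dT}{\mathbb T}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}\newcommand{\sL}{\mathscr L}\newcommand{\sP}{\mathscr P}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\LT}{\mathcal{LT}}
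\newcommand{\hO}{\widehat{\mathscr O}}
\newcommand{\p}{\mathfrak p}\newcommand{\fP}{\mathfrak P}\newcommand{\fc}{\mathfrak c}
\newcommand{\bc}{\mathbf c}
\newcommand{\rd}{\mathrm d}\newcommand{\rD}{\mathrm D}\newcommand{\rJ}{\mathrm J}
\newcommand{\rn}{\mathrm n}\newcommand{\mm}{\mathrm m}
\newcommand{\nr}{\mathrm{nr}}\newcommand{\lt}{\mathrm{lt}}\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the $p$-adic Waldspurger formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G40; Secondary: 11F67, 11G18}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Liu, Zhang and
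Zhang that constructs an anticyclotomic $p$-adic $L$-function and expresses
its values at finite order characters by $p$-adic logarithms of Heegner
points. The CM torus has only one linearizing coordinate at a CM point of a
Shimura curve, up to a scalar. This identifies the complex disc coordinate
with the logarithm of the Serre--Tate coordinate. The interpolation formula
and the $p$-adic Waldspurger formula then become statements about the Taylor
coefficients of one function. No $p$-adic modular forms, Gauss--Manin
connection or Coleman integration are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the $p$-adic Waldspurger formula of
Liu--Zhang--Zhang \cite{LZZ}. Their result has two parts. First, the central
Rankin--Selberg values at characters of positive weight are interpolated by a
locally analytic distribution. Second, the values of this distribution at
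characters of weight zero are products of $p$-adic logarithms of Heegner
points. We prove both parts for every CM extension $E/F$, every prime $\p$ of
$F$ split in $E$, and arbitrary ramification and test vectors. We also
recover the field of definition of the distribution. A constant and a sign in
the interpolation formula of \cite{LZZ} have to be corrected; see Remark
\ref{re:normalization}.

Formulas of this kind begin with Rubin \cite{Rub92}. They were obtained on
modular curves by Bertolini--Darmon--Prasanna \cite{BDP13}, and on Shimura
curves over $\dQ$ by Brooks \cite{Bro15}. The proofs in
\cite{BDP13,Bro15,LZZ} follow the method of Katz \cite{Kat78}. One builds a
$p$-adic differential operator from the Gauss--Manin connection and the
unit-root splitting, compares it with the Shimura--Maass operator at CM
points, interpolates its powers, and recognizes the power $-1$ as a Coleman
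primitive. Over a totally real field, \cite{LZZ} also has to extend Katz's
computation of the Kodaira--Spencer map \cite{Kat81} to $O_\p$-divisible
groups, and to make a Lubin--Tate group act on the Igusa tower. Some of these
steps have since been streamlined. Howe \cite{How20} and Graham--van
Hoften--Howe \cite{GHH26} treat the interpolation of the operators by formal
group actions. For elliptic curves over $\dQ$, Burungale--Tian \cite{BT26}
compare the primitive with the logarithm by a short argument on residue
discs. These works still connect the complex and $p$-adic operators through
de Rham cohomology.

Our proof has no $p$-adic differential operator on the curve. It rests on
three observations.
\begin{enumerate}
\item The group $E^\times$ fixes a CM point, and its action on the formal
neighborhood has a unique linearizing coordinate up to a scalar. The complex
disc coordinate is one such coordinate, and the logarithm of the Serre--Tate
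coordinate is another. So Shimura--Maass derivatives are Taylor coefficients
on the Serre--Tate disc. The same uniqueness determines how the Hecke
operators at $\p$ act on this disc.
\item By the N\'eron mapping property, the $p$-adic logarithm is itself rigid
analytic on the disc. We expand it directly, instead of its differential.
Weight $0$ is then the constant term, and needs no separate argument.
\item Once the tame ramification of the character is fixed, there are test
vectors whose local periods away from $\p$ are constant. The $p$-adic
$L$-function is then given by the explicit formula \eqref{eq:definition}, and
there is no division or gluing in the distribution algebra.
\end{enumerate}
The main results we quote are Carayol's integral models, N\'eron models, the
Fourier transform of Schneider--Teitelbaum, the local theory of $\GL(2)$ with
the theorem of Tunnell and Saito, and the complex Waldspurger formula. Each
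of them is also an input of \cite{LZZ}. No result proved in \cite{LZZ} is
used.

Several of the ideas have earlier sources. Uniqueness of linearization goes
back to Schr\"oder and Koenigs; see \cite{Lub94} for its relation to
logarithms of formal groups. The expression of Shimura--Maass derivatives as
Taylor coefficients in the disc coordinate is classical \cite[\S5]{Zag08},
and Mori \cite{Mor11} relates these coefficients to Serre--Tate expansions by
Katz's method. Measures built from Serre--Tate expansions at CM points appear
in \cite{Bra11,CH18}. The use of \cite{ST01}, the relation between unipotent
Hecke operators and torsion points, and the reduction to test vectors by
multiplicity one are taken from \cite{LZZ}. Test vectors supported on units
in the Kirillov model are used there and in \cite{Hsi14}. What we have not
found in the literature is the use of linearization as a replacement for
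Katz's theory.

\subsection{$p$-adic Maass functions and characters}\label{ss:setup}

Let $E\subset\dC_p$ be a CM field, with maximal totally real subfield $F$,
complex conjugation $c$, and quadratic character $\eta$. The inclusion
determines places $\fP$ of $E$ and $\p$ of $F$. We assume that $\p$ splits in
$E$, and write $O_\p$ for the ring of integers of $F_\p$. Let $\dA$ be the
ad\`ele ring of $F$, and put
\[
\dT=\dA_E^{\infty\times},\qquad r\colon\dT\to F_\p^\times,\quad r(t)=t_\fP/t_{\fP^c}.
\]
Thus $r(t)=t/t^c$ for $t\in E^\times$. The letter $\iota$ always denotes a
field isomorphism $\dC_p\to\dC$.

Let $\dB$ be a totally definite incoherent quaternion algebra over $\dA$,
with a fixed embedding $\dA_E^\infty\subset\dB^\infty$. We identify $\dB_\p$
with $\Mat_2(F_\p)$ so that $t\in E_\p$ becomes $\diag(t_{\fP^c},t_\fP)$. Let
$X=\varprojlim X_U$ be the associated Shimura curve over $F$
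\cite[\S3.1]{YZZ13}; we also write $X$ for $X(\dC_p)$. An element
$\gamma\in\dB^{\infty\times}$ acts on the right of $X$, and by pullback
$\gamma^*$ on functions and tensors. The fixed locus of $E^\times$ is
$Y^+\sqcup Y^-$, where $E^\times$ acts on tangent spaces along $Y^\pm$ by
$r^{\pm1}$. Each $Y^\pm$ is a torsor under the profinite group
$\dT/E^\times_\cl$, the subscript denoting closure.

Let $A^+=A$ be a simple abelian variety over $F$ parameterized by $X$, and
let $A^-$ be its dual. Embed the field $M=\End^0(A)$ in $\dC_p$. Let
$\omega_\pm$ be a nonzero invariant differential on $A^\pm$, defined over
$FM$, on which $M$ acts through this embedding. Let $\Pi^\pm$ be the space of
modular parameterizations $X\to A^\pm$ \cite[\S3.2]{YZZ13}. The locally
analytic functions $f^*\log_{\omega_\pm}$ on $X$, for $f\in\Pi^\pm$, span an
irreducible representation $\pi^\pm\simeq\Pi^\pm\otimes_M\dC_p$ of
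$\dB^{\infty\times}$. These are the \emph{classical $p$-adic Maass functions}
of \cite{LZZ}. We put $\pi=\pi^+$, with central character $\omega_\pi$ and
contragredient $\pi^-$. The representation
$\pi^{(\iota)}=\pi\otimes_\iota\dC$ is the finite part of a unitary cuspidal
representation of parallel weight $2$.

\begin{definition}[Characters and distributions]\leavevmode
\begin{enumerate}
\item A character $\chi\colon E^\times\backslash\dT\to\dC_p^\times$ has
\emph{weight $k\in\dZ$} if $\check\chi=\chi r^{-k}$ is locally constant. Its
avatar $\chi^{(\iota)}$ is the Hecke character with finite part
$\iota\check\chi$, component $(z/z^c)^k$ at $\iota|_E$, and trivial
components at the other infinite places.
\item Such a character is \emph{$\pi$-related} if
$\chi|_{\dA^{\infty\times}}=\omega_\pi^{-1}$ and
\begin{equation}\label{eq:related}
\epsilon(1/2,\pi_v,\check\chi_v)=\chi_v(-1)\eta_v(-1)\epsilon(\dB_v)
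\end{equation}
for all finite $v\ne\p$, where $\epsilon(\dB_v)$ is the Hasse invariant. The
$\pi$-related characters of weight $k$ form the set $\Xi(\pi)_k$.
\item For $\chi$ of weight $k$, let $\sigma_\chi^\pm$ be the line of sections
$\varphi$ of $(\Omega^1_X)^{\otimes-k}$ over $Y^\pm$ with
$t^*\varphi=\check\chi(t)^{\pm1}\varphi$ for all $t\in\dT$.
\item Let $\sC$ be the space of functions $E^\times\backslash\dT\to\dC_p$
that transform under $\dA^{\infty\times}$ by $\omega_\pi^{-1}$, are locally
$F_\p$-analytic in $t_\p$, and are invariant under some compact open subgroup
$V^\p\subset\dA_E^{\infty\p\times}$. It has the usual locally convex
inductive limit topology. A \emph{distribution} is a continuous linear form
on $\sC$. Let $\sD(\pi)$ be the algebra of distributions modulo those that
vanish on all $\pi$-related characters.
\end{enumerate}
\end{definition}

\subsection{The $p$-adic $L$-function}

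We fix a nonzero invariant pairing $(\;,\;)_\pi$ on $\pi^+\times\pi^-$, a
$\dT$-equivariant bijection $\bc\colon Y^+\to Y^-$, and a character
$\psi\colon F_\p\to\dC_p^\times$ trivial on $O_\p$ but not on $\p^{-1}$. The
character $\psi$ normalizes the Serre--Tate coordinate, and so gives a
nowhere vanishing section $\omega_{\psi\pm}$ of $\Omega^1_X$ over $Y^\pm$
(Definition \ref{de:omega}). For $\varphi_\pm\in\sigma^\pm_\chi$, put
\[
(\varphi_+,\varphi_-)_\chi=(\varphi_+\omega_{\psi+}^k)(y)\cdot(\varphi_-\omega_{\psi-}^k)(\bc y).
\]
By \eqref{eq:omega} below, this does not depend on $y\in Y^+$.

On $X_\iota=X\otimes_{F,\iota}\dC$ we have the complex conjugation
$\fc_\iota$, the hyperbolic metric $\mu$, the Tamagawa measure $\rd x$ of
total mass $2$, and the Shimura--Maass operator
\[
\Theta_\iota(f\,\rd z^m)=\Big(\frac{\partial f}{\partial z}+\frac{2mf}{z-\bar z}\Big)\rd z^{m+1}.
\]
For $\phi\in\pi^\pm$ the differential $\rd\phi$ is algebraic, so we may view
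it on $X_\iota$. For $\chi$ of weight $k\ge1$, the \emph{period ratio}
$\Omega_\iota(\chi)$ is defined by the identity of invariant pairings
\begin{multline}\label{eq:ratio}
(\iota\varphi_+\otimes\fc_\iota^*\iota\varphi_-\otimes\mu^k)
\int_{X_\iota(\dC)}\frac{\Theta_\iota^{k-1}\rd\phi_+\otimes\fc_\iota^*\Theta_\iota^{k-1}\rd\phi_-}{\mu^k}\,\rd x\\
=\Omega_\iota(\chi)\cdot\iota(\phi_+,\phi_-)_\pi\cdot\iota(\varphi_+,\varphi_-)_\chi,
\end{multline}
in which the first factor is a constant function on $Y^+$. Finally, put
\[
\sE(\chi)=\frac{L(1/2,\pi_\p\otimes\check\chi_{\fP^c})^2}{\epsilon(1/2,\psi,\pi_\p\otimes\check\chi_{\fP^c})}\in\dC_p^\times,
\]
and let $c_E$ be the ratio of Haar measures defined in \S\ref{ss:notation}.

\begin{theorem}[$p$-adic $L$-function]\label{th:L}
Exactly one element $\sL(\pi)$ of $\sD(\pi)$ satisfies
\begin{equation}\label{eq:interpolation}
\iota\sL(\pi)(\chi)=L(1/2,\pi^{(\iota)},\chi^{(\iota)})\cdot
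\frac{\zeta_F(2)\,\Omega_\iota(\chi)}{8c_E\,L(1,\eta)L(1,\pi^{(\iota)},\Ad)}\cdot\iota\sE(\chi)^{-1}
\end{equation}
for all $k\ge1$, all $\chi\in\Xi(\pi)_k$ and all $\iota$.
\end{theorem}

\subsection{The $p$-adic Waldspurger formula}

Write $(\;,\;)_\pi=\prod_{v<\infty}(\;,\;)_v$. For $f_\pm\in\pi^\pm_v$,
define the \emph{local period} $\alpha^\natural_v(f_+,f_-;\chi)\in\dC_p$ by
\[
\iota\alpha_v^\natural(f_+,f_-;\chi)=
\frac{L(1,\eta_v)L(1,\pi_v^{(\iota)},\Ad)}{\zeta_{F_v}(2)L(1/2,\pi_v^{(\iota)},\chi_v^{(\iota)})}
\int_{F_v^\times\backslash E_v^\times}\iota(t^*f_+,f_-)_v\,\chi_v^{(\iota)}(t)\,\rd t_v .
\]
We check in \S\ref{ss:local} that it does not depend on $\iota$. For
$\phi_\pm=\otimes f_{\pm v}$, put
\[
\alpha^\natural(\phi_+,\phi_-;\chi)=\prod_{v<\infty}\alpha_v^\natural(f_{+v},f_{-v};\chi),
\]
extend this bilinearly, and set
$\alpha^\natural(\phi_+,\phi_-;\varphi_+,\varphi_-)=\alpha^\natural(\phi_+,\phi_-;\chi)\cdot(\varphi_+,\varphi_-)_\chi$.
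For $\chi$ of weight $0$, the \emph{$p$-adic torus period} is
\[
\sP_{Y^\pm}(\phi_\pm,\varphi_\pm)=\int_{Y^\pm}\phi_\pm(y)\varphi_\pm(y)\,\rd y,
\]
where $\rd y$ is the invariant measure of mass $1$. The integral is a finite
sum.

\begin{theorem}[$p$-adic Waldspurger formula]\label{th:W}
For all $\chi\in\Xi(\pi)_0$, $\phi_\pm\in\pi^\pm$ and
$\varphi_\pm\in\sigma_\chi^\pm$,
\begin{equation}\label{eq:main}
\sP_{Y^+}(\phi_+,\varphi_+)\,\sP_{Y^-}(\phi_-,\varphi_-)
=\sL(\pi)(\chi)\cdot\sE(\chi)\cdot\alpha^\natural(\phi_+,\phi_-;\varphi_+,\varphi_-).
\end{equation}
\end{theorem}

These are Theorems 1.6 and 1.8 of \cite{LZZ}. Their versions for abelian
varieties, Theorems 3.8 and 3.10 there, are obtained in \S\ref{s:heegner}.

\begin{remark}[Normalizations]\label{re:normalization}
We refer throughout to the arXiv version of \cite{LZZ}. Formula
\eqref{eq:interpolation} differs from the one printed there in two ways.
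\begin{enumerate}
\item The constant $c_E$ enters \cite[\S4.3]{LZZ} as it enters here, but is
replaced by $2^{-g}\delta_E^{-1/2}L(1,\eta)$, where $g=[F:\dQ]$ and
$\delta_E$ is the absolute discriminant. This substitution turns our constant
into the printed one. However, $c_E$ is a rational number. For $E=\dQ(i)$ it
is $1/4$, while the substituted value is $L(1,\eta)/4$. We therefore keep
$c_E$ in the formula.
\item Our $\omega_{\psi+}$ is that of \cite{LZZ}, and our $\omega_{\psi-}$ is
the negative of theirs. With their sign, the right side of
\eqref{eq:interpolation} must be multiplied by $(-1)^k$. The sign comes from
the second relation in \eqref{eq:matrices}, and appears to have been dropped
in \cite[Remark 4.3]{LZZ}.
\end{enumerate}
\end{remark}

\subsection{Notation and conventions}\label{ss:notation}

\begin{itemize}
\item Global $L$-functions have no archimedean factors. The values of local
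$L$- and $\epsilon$-factors used above are compatible with automorphisms of
$\dC$, and we regard them as elements of $\dC_p$. The $\epsilon$-factors are
those of \cite{JL70}.
\item The measure $\rd t_v$ on $F_v^\times\backslash E_v^\times$ gives volume
$1$ to the image of $O_{E_v}^\times$ if $v$ is finite, and to the whole group
if $v$ is infinite. The volume of $E^\times\dA^\times\backslash\dA_E^\times$
for $\prod_v\rd t_v$ is denoted by $2c_E$. Thus $\prod_v\rd t_v$ is $c_E$
times the Tamagawa measure. The measure $\rd^\times a$ on $F_v^\times$ gives
volume $1$ to the units.
\item We put $\mm(a)=\diag(a,1)$ and
\[
\rn^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\rn^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
\rJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
These matrices lie in $\dB_\p^\times$ unless another place is specified. Let
$N^\pm=\rn^\pm(O_\p)$. For $t\in\dT$ we have
\begin{equation}\label{eq:matrices}
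t^{-1}\rn^\pm(x)t=\rn^\pm(r(t)^{\pm1}x),\qquad \rJ\,\rn^-(x)\rJ^{-1}=\rn^+(-x).
\end{equation}
\item $F_\p^\nr\subset\dC_p$ is the completed maximal unramified extension of
$F_\p$, with integers $O_\p^\nr$ and residue field $\kappa$. Let $\LT$ be the
Lubin--Tate group over $O_\p^\nr$, with coordinate $S$. Let $\sB$ be the open
unit disc in $\dC_p$, with the addition $\oplus$ and the endomorphisms $[a]$,
$a\in O_\p$, of $\LT$.
\item We fix a generator $\nu$ of the free rank one $O_\p$-module of
homomorphisms $\LT\to\widehat{\mathbb G}_m$ over $O_{\dC_p}$, and view it as
a character $\sB\to\dC_p^\times$. Then $\log\nu$ is a nonzero multiple of the
logarithm of $\LT$, so $[a]^*\log\nu=a\log\nu$. By Cartier duality there is a
unique $O_\p$-linear isomorphism $x\mapsto\zeta_x$ from $F_\p/O_\p$ onto the
torsion of $\sB$ with $\nu(\zeta_x)=\psi(x)$. Let $F_\p^\lt$ be the closed
subfield of $\dC_p$ generated by $F_\p^\nr$ and the period $\nu'(0)$. It
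contains all coefficients of $\nu$.
\end{itemize}

\section{Shimura curves near a CM point}\label{s:curves}

This section contains all the geometry of the proof. We introduce linear
coordinates in \S\ref{ss:linear} and relate them to the Shimura--Maass
operator. In \S\ref{ss:disc} we show that the unipotent orbit of a CM point
is the torsion of a Lubin--Tate disc. In \S\ref{ss:fourier} we expand
$p$-adic Maass functions on that disc.

\subsection{Linear coordinates}\label{ss:linear}

Given $\iota$, let $B$ be the quaternion algebra over $F$ that is split at
$\iota|_F$ and agrees with $\dB$ elsewhere. By Skolem--Noether, we may choose
$E\subset B$ and $B\otimes_F\dA^\infty\simeq\dB^\infty$ compatibly with
$\dA_E^\infty\subset\dB^\infty$. With $\cH=\dC\setminus\dR$, we have the
standard uniformization
\begin{equation}\label{eq:uniformization}
X_\iota(\dC)=B^\times\backslash\cH\times\dB^{\infty\times}/F^\times_\cl,
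\qquad \fc_\iota[z,\gamma]=[\bar z,\gamma];
\end{equation}
see \cite[\S3.1]{YZZ13}, and \cite{MS81} for the complex conjugation. The
sets $Y^+$ and $Y^-$ consist of the points $[z_0,s]$ and $[\bar z_0,s]$ with
$s\in\dT$, where $z_0$ is one of the two fixed points of $E^\times$ on $\cH$.

For $y\in Y^\pm$, let $\hO_y$ be the completed local ring of
$X_U\otimes\dC_p$ at $y$. It does not depend on $U$ once the level away from
$\p$ is small, and $E^\times$ acts on it.

\begin{definition}[Linear coordinate]
A \emph{linear coordinate} at $y\in Y^\pm$ is a uniformizer $u$ of $\hO_y$
such that $t^*u=r(t)^{\pm1}u$ for all $t\in E^\times$.
\end{definition}

\begin{lem}\label{le:linear}
Let $y\in Y^\pm$.
\begin{enumerate}
\item If $\iota y=[z_1,s]$ with $z_1\in\{z_0,\bar z_0\}$ and $s\in\dT$, then
$w=(z-z_1)/(z-\bar z_1)$ corresponds under $\iota$ to a linear coordinate.
\item Let $t\in E^\times$ be such that $r(t)$ is not a root of unity. Up to a
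scalar, only one uniformizer of $\hO_y$ is an eigenvector of $t^*$. In
particular, any such uniformizer is a linear coordinate.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\in E^\times$ we have $[z,s]t=[t^{-1}z,s]$. The M\"obius transformation
$t^{-1}$ fixes $z_1$ and $\bar z_1$, so it multiplies $w$ by a constant. This
constant is the action on the tangent space, which proves (1).

For (2), take a linear coordinate $u$ and put $a=r(t)^{\pm1}$. If
$\sum_{n\ge1}b_nu^n$ is an eigenvector with $b_1\neq0$, then
$b_n(a^n-a)=0$ for all $n$. Hence $b_n=0$ for $n\ge2$.
\end{proof}

A function $\phi\in\pi^\pm$ has a Taylor series in $\hO_y$. For $k\ge0$ and a
linear coordinate $u$, put
\[
\rD^k\phi(y)=\frac{\rd^k\phi}{\rd u^k}(0)\cdot(\rd u)^k_y .
\]
This does not change when $u$ is scaled. So $\rD^k\phi$ is a well-defined
section of $(\Omega_X^1)^{\otimes k}$ over $Y^\pm$, with
$\rD^0\phi=\phi|_{Y^\pm}$. The group $\dT$ commutes with $E^\times$ and hence
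preserves linear coordinates. It follows that
\begin{equation}\label{eq:equivariant}
\rD^k(t^*\phi)=t^*\rD^k\phi\qquad(t\in\dT).
\end{equation}

\begin{lem}\label{le:maass}
For $k\ge1$ and every $\iota$, we have
$\iota\rD^k\phi=(\Theta_\iota^{k-1}\rd\phi)|_{Y^\pm}$.
\end{lem}

\begin{proof}
If $\mu=\varrho\,\rd z\,\rd\bar z$, then
$\Theta_\iota(f\,\rd z^m)=\varrho^m\partial_z(\varrho^{-m}f)\,\rd z^{m+1}$.
This expression is the same in every holomorphic coordinate. In the
coordinate $w$, the density $\varrho$ is a constant multiple of
$(1-w\bar w)^{-2}$, so
\[
\Theta_\iota(f\,\rd w^m)=\Big(\partial_wf-\frac{2m\bar w}{1-w\bar w}f\Big)\rd w^{m+1}.
\]
The operator $\partial_w$ preserves the ideal $(\bar w)$ of
$\dC[[w,\bar w]]$. By induction,
$\Theta_\iota^{k-1}(f\,\rd w)\equiv\partial_w^{k-1}f\,\rd w^k$ modulo
$\bar w$. Now take $f\,\rd w=\rd\phi$, put $w=0$, and use Lemma
\ref{le:linear}(1).
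\end{proof}

\subsection{Lubin--Tate discs}\label{ss:disc}

We recall Carayol's theorem \cite[\S1.4, \S6]{Car86}. Over $O_\p^\nr$, the
curve $X(0)=X/\GL_2(O_\p)$ has a model $\cX=\varprojlim\cX_{U^\p}$, indexed
by small levels $U^\p$ away from $\p$. The $\cX_{U^\p}$ are smooth relative
curves with finite \'etale transition maps, and they are proper except in the
case of modular curves. There is an $O_\p$-divisible group $\cG$ over $\cX$,
of dimension $1$ and $O_\p$-height $2$, with the following properties.
\begin{itemize}
\item[(C1)] $X\to X(0)$ is the torsor of $O_\p$-bases $(e_1,e_2)$ of the Tate
module of $\cG$.
\item[(C2)] The action of $\dB^{\infty\p\times}$ extends to $(\cX,\cG)$.
\item[(C3)] The completion of $\cX$ at $x\in\cX(\kappa)$ is the universal
deformation space of $\cG_x$.
\end{itemize}
For $F=\dQ$ these facts come from the moduli interpretation and the
Serre--Tate theorem. We also need the following classical lemma; compare
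\cite[\S4]{Dri74} and \cite[\S2]{Kat81}.

\begin{lem}\label{le:serre_tate}
The deformation space of $\LT_\kappa\times F_\p/O_\p$ is $\LT$. The split
deformation is its origin, and every automorphism of
$\LT_\kappa\times F_\p/O_\p$ acts on it by some $[a]$ with
$a\in O_\p^\times$.
\end{lem}

\begin{proof}
Both factors deform uniquely. So a deformation $G$ over an Artinian local
$O_\p^\nr$-algebra $R$ with residue field $\kappa$ is an extension of
$F_\p/O_\p$ by $\LT$. The map $G(R)\to F_\p/O_\p$ is onto by formal
smoothness, and its kernel $\LT(R)$ is killed by a power of $p$. Hence
$F_\p\to F_\p/O_\p$ has a unique $O_\p$-linear lift $s\colon F_\p\to G(R)$.
Then $G$ is the pushout of $0\to O_\p\to F_\p\to F_\p/O_\p\to0$ along
$1\mapsto s(1)\in\LT(R)$, and $G\mapsto s(1)$ is the required bijection. An
automorphism of the special fiber is a pair of units, and it multiplies
$s(1)$ by their ratio.
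\end{proof}

\begin{definition}[Bounded map]
Let $N$ be $N^+$ or $N^-$. A map $j\colon\sB\to X/N$ is \emph{bounded} if,
for every compact open $U\supset N$, its projection to $X_U$ comes from a
morphism $\Spec O_L[[S]][1/p]\to X_U$, for some finite extension
$L\subset\dC_p$ of $F_\p^\nr$.
\end{definition}

If $j$ is bounded, then so are $j([a]z)$ for $a\in O_\p$, $j(z\oplus\zeta)$
for torsion $\zeta$, and $j(z)\gamma$ whenever $\gamma^{-1}N\gamma\subset N$.
By Weierstrass preparation, a nonzero element of $O_L[[S]]$ has finitely many
zeros in $\sB$. Also, $X/N$ injects into $\varprojlim_{U\supset N}X_U$ by
compactness. This gives the \emph{identity principle}: two bounded maps are
equal if they agree on an infinite set, or to infinite order at $0$.

\begin{theorem}\label{th:disc}
For $y\in Y^\pm$ there is a unique bounded map $j_y\colon\sB\to X/N^\pm$ with
\[
j_y(\zeta_x)=y\,\rn^\pm(x)\qquad(x\in F_\p/O_\p).
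\]
Its projection to $X(0)$ comes from an isomorphism of $\LT$ with the
completion of $\cX$ at the reduction of $y$. Under $j_y$, the function
$\log\nu$ is a linear coordinate at $y$.
\end{theorem}

\begin{proof}
Uniqueness follows from the identity principle. We construct $j_y$ in four
steps.

\emph{Step 1: the residue disc.} The image $y_0$ of $y$ in $X(0)$ extends to
a point of $\cX(O_L)$ with $L/F_\p^\nr$ finite. At one level $U^\p$ this
follows from properness, or from the potential good reduction of CM elliptic
curves. It then holds at all levels, because the transition maps are finite
\'etale and $\kappa$ is algebraically closed.

Choose $t_0\in E^\times$ that is a unit above $\p$, with $r(t_0)$ not a root
of unity, and write $t_0=t_0^\p t_{0,\p}$. We have $yt_0^\p=yt_{0,\p}^{-1}$.
So $t_0^\p$ fixes $y_0$, and by (C2) it acts on $\cG_{y_0}$. Its matrix in
the basis $y=(e_1,e_2)$ is $t_{0,\p}^{-1}$, which is diagonal and not scalar.
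Subtracting a scalar, we get an endomorphism with matrix $\diag(b,0)$, where
$b\ne0$. It kills the finite flat group $\cG_{y_0}[b]$, since it does so on
the generic fiber. Hence it is divisible by $b$, and $\cG_{y_0}$ is a product
of two groups with Tate modules $O_\p e_1$ and $O_\p e_2$.

Both factors have $O_\p$-height $1$, and their dimensions add up to $1$. So
one is $\LT$ and the other is $F_\p/O_\p$. By (C3) and Lemma
\ref{le:serre_tate}, the completion of $\cX$ at the reduction of $y_0$ is
$\LT$, the point $y_0$ is its origin, and $t_0^\p$ acts on it by some $[a]$.
Thus $\log\nu\in\dC_p[[S]]=\hO_y$ is an eigenvector of $t_0^*$. By Lemma
\ref{le:linear}(2), it is a linear coordinate.

\emph{Step 2: lifting the disc.} Over $O_\p^\nr[[S]]$, the group $\cG$ is an
extension of $F_\p/O_\p$ by $\LT$. One vector of the basis $y$ generates the
Tate module of $\LT$, and the other maps to a generator of the Tate module of
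the quotient. For $z\in\sB$, consider the bases of the Tate module of $\cG_z$
that give the same two generators, in the same order. They form an orbit of
$N$, where $N=N^+$ if $e_1$ belongs to $\LT$, and $N=N^-$ if $e_2$ does. By
(C1) this defines a map $j\colon\sB\to X/N$ with $j(0)=y$. It is injective,
since its projection to $X(0)$ is. It is bounded, since modulo $\p^n$ the two
generators are sections over $O_L[[S]][1/p]$ for $L=F_\p^\nr(\LT[\p^n])$.

\emph{Step 3: the action of $E^\times$.} Let $t\in E^\times$ be such that
$a=r(t)^{\pm1}$ lies in $O_\p$. By weak approximation, these $a$ are dense in
$O_\p$. Both $t^*$ and $[a]^*$ multiply $\log\nu$ by $a$, so they agree on
$\hO_y=\dC_p[[S]]$.

Suppose that $N=N^\mp$. Then $t^{-1}$ acts on $X/N$ by \eqref{eq:matrices},
and the identity principle gives $j([a]z)t^{-1}=j(z)$. For $a\in\p$ this
contradicts the injectivity of $j$. Hence $N=N^\pm$. Now $t$ acts on $X/N$,
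and the identity principle gives
\begin{equation}\label{eq:hecke}
j([a]z)=j(z)t\qquad(z\in\sB).
\end{equation}

\emph{Step 4: torsion points.} Let $\zeta$ generate $\sB[\p^n]$. Taking $a$
of valuation $n$ in \eqref{eq:hecke}, we get $j(\zeta)t=y=yt$ in $X/N^\pm$.
By \eqref{eq:matrices}, this means that $j(\zeta)=y\,\rn^\pm(x)$ for some
$x\in\p^{-n}$. Applying \eqref{eq:hecke} and \eqref{eq:matrices} again, and
using density, we get
\[
j([a]\zeta)=y\,\rn^\pm(ax)\qquad(a\in O_\p/\p^n).
\]
Since $j$ is injective, $x$ generates $\p^{-n}/O_\p$. This holds for all $n$,
so $x\mapsto j^{-1}(y\,\rn^\pm(x))$ is an $O_\p$-linear isomorphism from
$F_\p/O_\p$ onto the torsion of $\sB$. It equals $x\mapsto[a_0]\zeta_x$ for
some $a_0\in O_\p^\times$, and we put $j_y=j\circ[a_0]$.
\end{proof}

For $x\in F_\p$, and for $t\in\dT$ with $r(t)^{\pm1}\in O_\p$, we have
\begin{equation}\label{eq:translation}
j_y(z)\,\rn^\pm(x)=j_y(z\oplus\zeta_x),\qquad j_y(z)\,t=j_{yt}([r(t)^{\pm1}]z).
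\end{equation}
Indeed, in each formula the two sides are bounded and agree on torsion
points.

\begin{definition}[Lubin--Tate differential]\label{de:omega}
For $y\in Y^\pm$, let $\omega_{\psi\pm}(y)$ be the cotangent vector at $y$
whose pullback under $j_y$ is $(\rd\log\nu)_0$.
\end{definition}

The elements $t$ allowed in \eqref{eq:translation} generate $\dT$. Therefore
\begin{equation}\label{eq:omega}
t^*\omega_{\psi\pm}=r(t)^{\pm1}\omega_{\psi\pm}\qquad(t\in\dT).
\end{equation}

\begin{remark}
In \cite[Proposition 2.13, Definition 2.14]{LZZ} the differential is also
$\rd\log\nu$ in the Serre--Tate coordinate. That coordinate is normalized so
that $\rn^\pm(x)$ acts as translation by $\zeta_{\pm x}$. This gives the
comparison of signs in Remark \ref{re:normalization}(2).
\end{remark}

\subsection{Fourier expansion of $p$-adic Maass functions}\label{ss:fourier}

In this subsection, $y\in Y^\pm$, and $\phi\in\pi^\pm$ is fixed by $N^\pm$.

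\begin{lem}\label{le:analytic}
The function $\phi\circ j_y$ is given by a power series converging on all of
$\sB$.
\end{lem}

\begin{proof}
The function $\phi$ is fixed by some $U=U^\p U_\p$ with $U^\p$ small and
$N^\pm\subset U_\p\subset\GL_2(O_\p)$. Averaging over $U$ and using
linearity, we may assume $\phi=f^*\log_{\omega_\pm}$ for a morphism
$f\colon X_U\to A^\pm$. Choose $L$ such that $j_y$ is given at level $U$ over
$R[1/p]$, where $R=O_L[[S]]$. By Theorem \ref{th:disc}, $R$ is the completed
local ring of $\cX_{U^\p}\otimes O_L$ at a closed point.

Let $\cZ$ be the normalization of $\cX_{U^\p}\otimes O_L$ in $X_U\otimes L$.
By excellence, its completed local rings above that point are domains, finite
over $R$ and containing $R$. The map $j_y$ gives an $R$-algebra homomorphism
from one of them, say $R'$, to $R[1/p]$. Its kernel meets $R$ in $0$, so the
kernel is $0$. Its image is integral over $R$, so the image is $R$. Thus
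$R'=R$, and $j_y$ extends to a morphism from $\Spec R$ to the smooth locus of
$\cZ/O_L$.

By the N\'eron mapping property \cite[\S1.2]{BLR90}, $f$ extends to a
morphism from this smooth locus to the N\'eron model of $A^\pm_L$. So
$f\circ j_y$ is an $R$-point of the N\'eron model. After subtracting its value
at $S=0$, it is a point of the formal group with coordinates in $SR$. On the
formal group, $\log_{\omega_\pm}$ is a power series converging on the open
unit polydisc. The lemma follows by substitution.
\end{proof}

The theorem of Schneider--Teitelbaum \cite[Theorems 2.3 and 3.6, Lemma
4.6]{ST01} says the following. For every power series $\Phi$ over $\dC_p$
converging on $\sB$, there is a unique continuous linear form $\lambda$ on
the locally $F_\p$-analytic functions on $O_\p$ with
$\Phi(z)=\int\nu([a]z)\,\rd\lambda(a)$ for $z\in\sB$. Moreover,
$\int a^k\,\rd\lambda(a)$ is the $k$-th derivative of $\Phi$ at $0$ with
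respect to $\log\nu$. We write $\lambda_{\phi,y}$ for the form attached to
$\Phi=\phi\circ j_y$.

A locally constant function $h$ on $O_\p$ is uniquely a finite sum
$h(a)=\sum_{x\in F_\p/O_\p}h_x\psi(ax)$. We put
\[
h\star\phi=\sum_xh_x\,\rn^\pm(x)^*\phi\in\pi^\pm .
\]

\begin{proposition}\label{pr:moments}
For every $k\ge0$ and every locally constant $h$,
\[
\rD^k(h\star\phi)(y)=\omega_{\psi\pm}(y)^k\int_{O_\p}h(a)a^k\,\rd\lambda_{\phi,y}(a).
\]
\end{proposition}

\begin{proof}
We have $\nu([a](z\oplus\zeta_x))=\psi(ax)\nu([a]z)$. So
\eqref{eq:translation} gives $\lambda_{h\star\phi,y}=h\lambda_{\phi,y}$. The
formula follows because $\log\nu$ is a linear coordinate.
\end{proof}

\section{Construction of the $p$-adic $L$-function}\label{s:construction}

We now prove Theorems \ref{th:L} and \ref{th:W}. In \S\ref{ss:types} we
decompose $\sD(\pi)$ according to tame ramification, and in \S\ref{ss:local}
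we choose test vectors for each factor. In \S\ref{ss:periods} we define torus
periods in every weight $k\geq0$ and evaluate them for $k\ge1$. The proofs
are completed in \S\ref{ss:proof}.

\subsection{Types of characters}\label{ss:types}

Let $H$ be the group of $t\in\dT$ such that $t_\p\in F_\p^\times$ and
$t_v/t_v^c$ is a unit for every finite $v$. It contains $E_v^\times$ for
nonsplit $v$, and $O_{E_v}^\times$ for all $v\neq\p$. Each group
$\dA^{\infty\times}V^\p$ is a subgroup of finite index in $H$.

\begin{definition}[Type]
A \emph{type} is a character $\tau$ of $H$ that extends $\omega_\pi^{-1}$ and
is trivial on some $V^\p$. Let $\sC_\tau\subset\sC$ be the $\tau$-eigenspace
of $H$. The type of a character $\chi\in\sC$ is $\chi|_H$.
\end{definition}

We have $\sC=\bigoplus_\tau\sC_\tau$ as a locally convex space. So a
distribution is an arbitrary family of continuous linear forms on the spaces
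$\sC_\tau$.

\begin{lem}\label{le:dense}
The characters of type $\tau$ and positive weight span a dense subspace of
$\sC_\tau$.
\end{lem}

\begin{proof}
We may assume $\sC_\tau\neq0$, so that $\tau$ is trivial on $E^\times\cap H$.
Choose $n\geq1$ such that $W=1+\p^nO_\p$ is torsion-free. If
$e\in E^\times\cap H\mm(W)$, then $e/e^c$ has absolute value $1$ at every
place, so it is a root of unity. Since $r(H)=1$ and $r(\mm(a))=a^{-1}$, it
follows that $\mm(W)\cap E^\times H=1$.

The group $\dT_0=E^\times H\mm(W)$ has finite index in $\dT$. Let
$s_1,\dots,s_d$ be coset representatives. Then
$f\mapsto(f(s_i\mm(a)^{-1}))_i$ identifies $\sC_\tau$ with the space of
$d$-tuples of locally analytic functions of $a\in W$.

Locally polynomial functions are dense among locally analytic ones, and
multiplication by $a$ is invertible. So the functions $\theta(a)a^k$, with
$\theta$ a character of finite order and $k\ge1$, span a dense subspace. A
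tuple of multiples of $\theta(a)a^k$ is an eigenfunction of $\dT_0$. It is
therefore a linear combination of the extensions of its eigencharacter to
$\dT$, and these have type $\tau$ and weight $k$.
\end{proof}

Condition \eqref{eq:related} always holds at split places, and at nonsplit
places it depends only on the type of $\chi$. So we may speak of
\emph{$\pi$-related types}. By Lemma \ref{le:dense},
\begin{equation}\label{eq:product}
\sD(\pi)=\prod_{\tau\ \pi\text{-related}}\Hom_{\mathrm{cont}}(\sC_\tau,\dC_p),
\end{equation}
and an element of $\sD(\pi)$ is determined by its values in positive weight.

\subsection{Local periods and test vectors}\label{ss:local}

We use the following results of Waldspurger, Tunnell and Saito
\cite{Wal85,Tun83,Sai93}; see \cite[\S1.4]{YZZ13}.
\begin{itemize}
\item[(W1)] The space
$\Hom_{E_v^\times}(\pi_v^\pm\otimes\check\chi_v^{\pm1},\dC_p)$ has dimension
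at most $1$. It is nonzero if and only if \eqref{eq:related} holds, and in
that case $\alpha_v^\natural(\;,\;;\chi)\ne0$.
\item[(W2)] Outside a finite set of places independent of $\chi$, we have
$\alpha_v^\natural(f_+,f_-;\chi)=1$ when $\chi_v$ is unramified and $f_\pm$
are spherical with $(f_+,f_-)_v=1$.
\end{itemize}
At a nonsplit place, the integral defining $\alpha_v^\natural$ is a finite
sum, so it does not depend on $\iota$.

Let $v$ be split, with residue field of order $q$. Identify $\dB_v$ with
$\Mat_2(F_v)$ so that $E_v$ is diagonal, and choose a nontrivial additive
character $\psi_v$. At $\p$ we keep the choices already made. Put
$\xi_v(a)=\check\chi_v(\mm(a))$, so that $\xi_\p=\check\chi_{\fP^c}$. Realize
$\pi_v^\pm$ in its Kirillov model for $\psi_v^{\pm1}$. This model contains
all locally constant functions of compact support on $F_v^\times$, and
\[
(\rn^+(x)^*f)(a)=\psi_v(\pm ax)f(a),\qquad(\mm(b)^*f)(a)=f(ab).
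\]
For $f\in\pi_v^\pm$ and a smooth character $\xi$ of $F_v^\times$, consider
\begin{equation}\label{eq:zeta}
L(s,\pi_v^\pm\otimes\xi)^{-1}\int_{F_v^\times}f(a)\xi(a)|a|^{s-1/2}\,\rd^\times a
\end{equation}
as a formal series in $q^{1/2-s}$ over $\dC_p$. By \cite[Theorem 2.18]{JL70},
it is a Laurent polynomial, and every Laurent polynomial arises from some
$f$. Let $Z(f,\xi)$ be its value at $q^{1/2-s}=1$. We have
$\epsilon(1/2,\psi_v^{-1},\pi_v^-\otimes\xi^{-1})=\epsilon(1/2,\psi_v,\pi_v\otimes\xi)^{-1}$,
so the functional equation in the same theorem reads
\begin{equation}\label{eq:functional}
Z(f,\xi^{-1})=\epsilon(1/2,\psi_v,\pi_v\otimes\xi)\,Z(\rJ^*f,\omega_\pi\xi)\qquad(f\in\pi_v^-).
\end{equation}

\begin{lem}\label{le:split}
For split $v$ there is $c_v\in\dC_p^\times$, independent of $f_\pm$, $\chi$
and $\iota$, such that
\[
\alpha_v^\natural(f_+,f_-;\chi)=c_v\,Z(f_+,\xi_v)\,Z(f_-,\xi_v^{-1}).
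\]
\end{lem}

\begin{proof}
Apply $\iota$. The representation $\pi_v^{(\iota)}$ is unitary and generic.
So Kirillov functions vanish for large $|a|$ and are $O(|a|^\varepsilon)$
near $0$ for some $\varepsilon>0$, and $\int f_+f_-\,\rd^\times a$ is an
invariant pairing \cite[\S6]{Ber84}. The pairing $(\;,\;)_v$ is a multiple of
it. The multiple can be read off on functions of compact support, so it comes
from an element of $\dC_p^\times$ independent of $\iota$.

Since $\iota\xi_v$ is unitary, the integral
$\iint f_+(ab)f_-(a)\xi_v(b)\,\rd^\times a\,\rd^\times b$ converges
absolutely. It equals
$\int f_+\xi_v\,\rd^\times a\cdot\int f_-\xi_v^{-1}\,\rd^\times a$. It
remains to divide by
$L(1/2,\pi_v,\check\chi_v)=L(1/2,\pi^+_v\otimes\xi_v)L(1/2,\pi_v^-\otimes\xi_v^{-1})$.
\end{proof}

For $\chi$ of weight $k$, let $h_\chi=\xi_\p^{-1}\mathbf 1_{O_\p^\times}$.
Since $r(\mm(a))=a^{-1}$, we have
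\begin{equation}\label{eq:h}
h_\chi(a)a^k=\chi(\mm(a))^{-1}\qquad(a\in O_\p^\times).
\end{equation}

\begin{proposition}[Test vectors]\label{pr:test}
Let $\tau$ be a $\pi$-related type. There are vectors
$\phi^\tau_\pm\in\pi^\pm$, fixed by $N^\pm$, with the following property. For
every $\pi$-related character $\chi$ of type $\tau$, the group
$O_{E_\p}^\times$ acts on $\phi_\pm^\chi=h_\chi\star\phi_\pm^\tau$ by
$\check\chi^{\mp1}$, and
\[
\alpha^\natural(\phi_+^\chi,\phi_-^\chi;\chi)=\sE(\chi)^{-1}.
\]
\end{proposition}

\begin{proof}
We take $\phi^\tau_\pm=\otimes f_{\pm v}$. For $v\neq\p$ we arrange that
$\alpha_v^\natural(f_{+v},f_{-v};\chi)$ is nonzero and independent of $\chi$.
At almost all $v$, spherical vectors give the value $1$ by (W2). At the
remaining nonsplit places, $\chi_v$ is determined by $\tau$, and we use (W1).
At the remaining split places, $\xi_v$ is determined by $\tau$ up to an
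unramified twist, and such a twist only rescales the variable in
\eqref{eq:zeta}. So we take $f_{\pm v}$ whose Laurent polynomial for
$\xi_v^{\pm1}$ is $1$, and apply Lemma \ref{le:split}. After scaling one
vector, the product of these local periods is $c_\p^{-1}$.

At $\p$, define $f_{\pm\p}$ by
\[
f_{+\p}=\mathbf 1_{O_\p^\times},\qquad\rJ^*f_{-\p}=\omega_\pi^{-1}\mathbf 1_{O_\p^\times}.
\]
On $\pi_\p^+$, the element $\rn^+(x)$ multiplies $f$ by $\psi(ax)$. On
$\pi_\p^-$, the element $\rn^-(x)$ multiplies $\rJ^*f$ by $\psi(ax)$, by
\eqref{eq:matrices}. Hence $f_{\pm\p}$ is fixed by $N^\pm$, and
\[
h_\chi\star f_{+\p}=\xi_\p^{-1}\mathbf 1_{O_\p^\times},\qquad
\rJ^*(h_\chi\star f_{-\p})=(\omega_\pi\xi_\p)^{-1}\mathbf 1_{O_\p^\times}.
\]
As $\rJ\mm(b)\rJ^{-1}=b\,\mm(b)^{-1}$, the element $\mm(b)$ with
$b\in O_\p^\times$ acts on $h_\chi\star f_{\pm\p}$ by $\xi_\p(b)^{\mp1}$. The
center acts by $\omega_\pi^{\pm1}=\check\chi^{\mp1}$, so the first assertion
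follows. By Lemma \ref{le:split} and \eqref{eq:functional}, the local period
of this pair is
$c_\p\,\epsilon(1/2,\psi,\pi_\p\otimes\xi_\p)L(1/2,\pi_\p\otimes\xi_\p)^{-2}=c_\p\sE(\chi)^{-1}$.
\end{proof}

\subsection{Torus periods of weight $k$}\label{ss:periods}

For $k\ge0$, $\chi\in\Xi(\pi)_k$, $\phi\in\pi^\pm$ and
$\varphi\in\sigma_\chi^\pm$, put
\[
\sP_{Y^\pm}(\phi,\varphi)=\int_{Y^\pm}\rD^k\phi(y)\,\varphi(y)\,\rd y.
\]
By \eqref{eq:equivariant}, the integrand is locally constant and
$\sP_{Y^\pm}$ is $\dT$-invariant. For $k=0$ this is the $p$-adic torus
period. For $k\geq 1$ it is a complex torus period, as we now show.

We recall Waldspurger's formula \cite[Proposition 7]{Wal85},
\cite[Theorem 1.4]{YZZ13}. Let $\Sigma^+$ be an infinite-dimensional unitary
cuspidal representation of $B^\times(\dA)$, with contragredient $\Sigma^-$.
Let $\vartheta$ be a Hecke character of $E$ whose restriction to $\dA^\times$
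is the central character of $\Sigma^-$. Write the Petersson pairing for the
Tamagawa measure as $(\;,\;)_\infty\prod_{v<\infty}(\;,\;)_v$. Let
$\Phi_\pm\in\Sigma^\pm$ be pure tensors on which $E_\infty^\times$ acts by
$\vartheta_\infty^{\mp1}$. Then, for the measure of mass $1$ on
$E^\times\dA^\times\backslash\dA_E^\times$,
\begin{multline}\label{eq:classical}
\int\Phi_+\vartheta\cdot\int\Phi_-\vartheta^{-1}\\
=\frac{\zeta_F(2)L(1/2,\Sigma^+,\vartheta)}{8c_E\,L(1,\eta)L(1,\Sigma^+,\Ad)}\,
(\Phi_{+\infty},\Phi_{-\infty})_\infty\prod_{v<\infty}\alpha_v^\natural(\Phi_{+v},\Phi_{-v};\vartheta).
\end{multline}
In \cite{YZZ13}, the $L$-functions are complete, and the product of the local
measures is the complete value $L(1,\eta)$ times the Tamagawa measure. To get
\eqref{eq:classical}, we have changed to our measures and cancelled the
archimedean $L$-factors. The archimedean integral is then
$(\Phi_{+\infty},\Phi_{-\infty})_\infty$.

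\begin{proposition}\label{pr:classical}
For $k\ge1$, $\chi\in\Xi(\pi)_k$ and every $\iota$,
\begin{multline*}
\iota\big(\sP_{Y^+}(\phi_+,\varphi_+)\sP_{Y^-}(\phi_-,\varphi_-)\big)\\
=\frac{\zeta_F(2)L(1/2,\pi^{(\iota)},\chi^{(\iota)})\,\Omega_\iota(\chi)}{8c_E\,L(1,\eta)L(1,\pi^{(\iota)},\Ad)}
\cdot\iota\alpha^\natural(\phi_+,\phi_-;\varphi_+,\varphi_-).
\end{multline*}
\end{proposition}

\begin{proof}
We may assume that $\phi_\pm$ are pure tensors and $\varphi_\pm\neq0$. Using
\eqref{eq:uniformization}, pull back the tensors
$\beta_+=\Theta_\iota^{k-1}\rd\phi_+$ and
$\beta_-=\fc_\iota^*\Theta_\iota^{k-1}\rd\phi_-$ to
$\cH\times\dB^{\infty\times}$. The group $B^\times(\dA)$ acts on this space
on the left. Let $v_+$ and $v_-$ be the values of $\iota\varphi_+$ and
$\fc_\iota^*\iota\varphi_-$ at $(z_0,1)$, and put
\[
\Phi_\pm(\gamma)=\langle\beta_\pm,\gamma_*v_\pm\rangle\qquad(\gamma\in B^\times(\dA)).
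\]
For $k=1$, this is the usual automorphic form attached to a holomorphic or
antiholomorphic differential. Under this dictionary, $\Theta_\iota$ and its
conjugate become the raising and lowering operators of the Lie algebra
\cite[\S2.2]{Bum97}. So for every $k$, the form $\Phi_\pm$ lies in the
cuspidal representation $\Sigma^\pm$ with finite part
$\pi^\pm\otimes_\iota\dC$. It equals $\Phi_{\pm\infty}\otimes\iota\phi_\pm$,
with $\Phi_{\pm\infty}$ independent of $\phi_\pm$.

For $t\in E^\times$ we have $[z,1]t=[t^{-1}z,1]$. So $t$ acts on the
holomorphic tangent space of $\cH$ at $z_0$ by $\iota(t/t^c)^{-1}$. Hence
$E_\infty^\times$ acts on $v_\pm$, and on $\Phi_\pm$, by
$(\chi_\infty^{(\iota)})^{\mp1}$.

Let $t\in\dT$. By Lemma \ref{le:maass} and the definition of
$\sigma_\chi^\pm$, the number $\Phi_\pm(t)\chi^{(\iota)}(t)^{\pm1}$ is the
value of $\iota(\rD^k\phi_\pm\cdot\varphi_\pm)$ at $[z_0,t]$ for the sign
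$+$, and at $[\bar z_0,t]$ for the sign $-$. So the two integrals in
\eqref{eq:classical}, for $\vartheta=\chi^{(\iota)}$, are
$\iota\sP_{Y^\pm}(\phi_\pm,\varphi_\pm)$.

Finally, $\mu$ is invariant, so
$\Phi_+\Phi_-=\mu^k(v_+,v_-)\cdot(\beta_+\otimes\beta_-)/\mu^k$. The
Petersson pairing of $\Phi_+$ and $\Phi_-$ is therefore the left side of
\eqref{eq:ratio}. Taking $\iota(\;,\;)_v$ as the local pairings at the finite
places, we get
$(\Phi_{+\infty},\Phi_{-\infty})_\infty=\Omega_\iota(\chi)\,\iota(\varphi_+,\varphi_-)_\chi$.
Now apply \eqref{eq:classical}.
\end{proof}

\subsection{Proof of the main theorems}\label{ss:proof}

Fix $P^+\in Y^+$ and put $P^-=\bc P^+$. For $\chi\in\Xi(\pi)_k$, let
$\varphi_\pm^\chi\in\sigma_\chi^\pm$ be the basis with
$(\varphi_\pm^\chi\omega_{\psi\pm}^k)(P^\pm)=1$. By \eqref{eq:omega},
\begin{equation}\label{eq:basis}
(\varphi^\chi_\pm\omega_{\psi\pm}^k)(P^\pm t)=\chi(t)^{\pm1}\quad(t\in\dT),\qquad(\varphi_+^\chi,\varphi_-^\chi)_\chi=1.
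\end{equation}

Let $\tau$ be a $\pi$-related type, and take $\phi_\pm^\tau$ as in
Proposition \ref{pr:test}. Choose $V^\p\subset\ker\tau$ fixing both vectors.
Let $t_1,\dots,t_d$ represent the finite group
$E^\times\backslash\dT/V^\p O_{E_\p}^\times$, and put
$\lambda_i^\pm=\lambda_{\phi_\pm^\tau,P^\pm t_i}$. For $f\in\sC_\tau$, define
\begin{equation}\label{eq:definition}
\sL(\pi)(f)=\frac1{d^2}\sum_{i,l=1}^d\int_{O_\p^\times}\int_{O_\p^\times}
f\big(t_it_l^{-1}\mm(ab)^{-1}\big)\,\rd\lambda_i^+(a)\,\rd\lambda_l^-(b).
\end{equation}
Each term is given by a convolution of two locally analytic distributions on
$O_\p^\times$, so it is continuous in $f$. By \eqref{eq:product}, these
linear forms define an element $\sL(\pi)\in\sD(\pi)$.

\begin{proposition}\label{pr:main}
Formula \eqref{eq:main} holds for all $k\ge0$, $\chi\in\Xi(\pi)_k$,
$\phi_\pm\in\pi^\pm$ and $\varphi_\pm\in\sigma_\chi^\pm$.
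\end{proposition}

\begin{proof}
Both sides are linear forms on
$(\pi^+\otimes\sigma_\chi^+)\otimes(\pi^-\otimes\sigma_\chi^-)$ invariant
under $\dT\times\dT$. By (W1), the space of such forms has dimension at most
$1$. By Proposition \ref{pr:test}, the form $\sE(\chi)\alpha^\natural$ takes
the value $1$ on $\phi_\pm^\chi,\varphi_\pm^\chi$. So it suffices to show
that
\[
\sP_{Y^+}(\phi_+^\chi,\varphi_+^\chi)\,\sP_{Y^-}(\phi_-^\chi,\varphi_-^\chi)=\sL(\pi)(\chi).
\]
The function $\rD^k\phi_\pm^\chi\cdot\varphi_\pm^\chi$ on $Y^\pm$ is
invariant under $V^\p O_{E_\p}^\times$, by \eqref{eq:equivariant} and
Proposition \ref{pr:test}. Its integral is thus its average over the points
$P^\pm t_i$. By Proposition \ref{pr:moments}, \eqref{eq:h} and
\eqref{eq:basis},
\[
\sP_{Y^\pm}(\phi_\pm^\chi,\varphi_\pm^\chi)
=\frac1d\sum_{i=1}^d\chi(t_i)^{\pm1}\int_{O_\p^\times}\chi(\mm(a))^{-1}\,\rd\lambda_i^\pm(a).
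\]
The product of these two expressions is \eqref{eq:definition} for $f=\chi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:L} and \ref{th:W}]
For $k\ge1$, compare Propositions \ref{pr:classical} and \ref{pr:main} on
vectors with $\alpha^\natural\ne0$. This gives \eqref{eq:interpolation}.
Uniqueness follows from Lemma \ref{le:dense}. Theorem \ref{th:W} is the case
$k=0$ of Proposition \ref{pr:main}.
\end{proof}

\section{Heegner cycles and the field of definition}\label{s:heegner}

In this last section, we restate the results for the abelian variety $A$ and
show that the $p$-adic $L$-function is defined over $K=MF_\p^\lt$.

Let $\dB$ run over the totally definite incoherent algebras that contain
$\dA_E^\infty$ and parameterize $A$, up to isomorphism. For each of them, fix
the embedding, $\bc$ and $P^\pm$, and write $\pi_\dB$ for $\pi$. We identify
$f\in\Pi^\pm$ with $f^*\log_{\omega_\pm}$, and take for $(\;,\;)_\pi$ the
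canonical pairing $\Pi^+\times\Pi^-\to M$ of \cite[\S3.2.4]{YZZ13}. A
character or a type is \emph{$A$-related} if it is $\pi_\dB$-related for some
$\dB$. This $\dB$ is unique by \eqref{eq:related}. For an $A$-related $\chi$
of weight $0$ and $f_\pm\in\Pi^\pm$, the \emph{Heegner cycle} is
\[
P_\chi^\pm(f_\pm)=\int_{\dT/E^\times_\cl}f_\pm(P^\pm t)\otimes_M\chi(t)^{\pm1}\,\rd t,
\]
for the measure of mass $1$. Here we index the orbit of $P^\pm$ by Hecke
translation, where \cite{LZZ} writes it as a Galois orbit.

\begin{theorem}\label{th:abelian}
There is a unique distribution $\sL(A)$, supported on the $A$-related types,
that satisfies \eqref{eq:interpolation} at all $A$-related characters of
positive weight. It maps $K$-valued functions to $K$. For every $A$-related
$\chi$ of weight $0$,
\[
\log_{\omega_+}P_\chi^+(f_+)\cdot\log_{\omega_-}P_\chi^-(f_-)
=\sL(A)(\chi)\cdot\sE(\chi)\cdot\alpha^\natural(f_+,f_-;\chi).
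\]
\end{theorem}

Tensoring with the basis dual to $\omega_+\otimes\omega_-$ gives the
statements with values in $\Lie A^+\otimes\Lie A^-$ in \cite[\S3]{LZZ}.

\begin{proof}
On the types related to $\pi_\dB$, take $\sL(A)=\sL(\pi_\dB)$. We have
$\log_{\omega_\pm}P^\pm_\chi(f_\pm)=\sP_{Y^\pm}(f_\pm,\varphi^\chi_\pm)$. So
everything except the assertion about $K$ follows from Theorems \ref{th:L}
and \ref{th:W}.

Let $\rho$ be a continuous automorphism of $\dC_p$ over $K$. It acts on $X$
and preserves $Y^\pm$. It acts semilinearly on $\pi^\pm$, compatibly with
$(\;,\;)_\pi$. By (W1), it preserves the set of $\pi$-related characters. The
common fixed field of all such $\rho$ is $K$ \cite{Ax70}. By Lemma
\ref{le:dense}, it therefore suffices to prove that
$\rho(\sL(\pi)(\chi))=\sL(\pi)(\chi')$ for $\chi\in\Xi(\pi)_k$ with $k\ge1$,
where $\chi'=\rho\circ\chi$. Put $\xi'=\rho\circ\xi_\p$.

Let $b\in O_\p^\times$ be such that $\rho\zeta_x=\zeta_{bx}$ for all $x$.
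Since $\nu$ is defined over $K$, we get $\rho\psi(x)=\psi(bx)$. Replacing
$\psi(x)$ by $\psi(bx)$ multiplies an $\epsilon$-factor of $\GL(2)$ by the
value of the central character at $b$. Hence
\begin{equation}\label{eq:galois1}
\rho\sE(\chi)=(\omega_\pi\xi'^2)(b)^{-1}\,\sE(\chi').
\end{equation}

By Steps 1--3 in the proof of Theorem \ref{th:disc}, the point $P^+$ is a
basis $(e_1,e_2)$ of the Tate module of $\LT\times F_\p/O_\p$ over
$F_\p^\nr$, with $e_1$ in the first factor and $e_2$ in the second. For $P^-$
the order is reversed. Hence $\rho P^+=P^+\diag(b,1)$ and
$\rho P^-=P^-\diag(1,b)$. The uniqueness in Theorem \ref{th:disc} gives
$\rho\circ j_y\circ\rho^{-1}\circ[b]=j_{\rho y}$. Therefore
$\rho(\omega_{\psi\pm}(y))=b\,\omega_{\psi\pm}(\rho y)$, and the function
$(\rho\varphi_\pm^\chi)\,\omega_{\psi\pm}^k$ takes the value $b^{-k}$ at
$\rho P^\pm$. Since $\rho\varphi_\pm^\chi\in\sigma_{\chi'}^\pm$, formulas
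\eqref{eq:basis} and \eqref{eq:h} give
\begin{equation}\label{eq:galois2}
\rho\varphi_+^\chi=\xi'(b)^{-1}\varphi_+^{\chi'},\qquad
\rho\varphi_-^\chi=(\omega_\pi\xi')(b)^{-1}\varphi_-^{\chi'}.
\end{equation}

The automorphism $\rho$ preserves linear coordinates, so it commutes with
$\sP_{Y^\pm}$. We also have
$\rho\alpha^\natural(\phi_+,\phi_-;\chi)=\alpha^\natural(\rho\phi_+,\rho\phi_-;\chi')$,
because the local periods do not depend on $\iota$. Now apply $\rho$ to
Proposition \ref{pr:main} for $\chi$ and the vectors
$\phi^\chi_\pm,\varphi_\pm^\chi$. Compare the result with the same
proposition for $\chi'$ and the vectors
$\rho\phi^\chi_\pm,\varphi_\pm^{\chi'}$. The factors in \eqref{eq:galois1}
and \eqref{eq:galois2} cancel, and we obtain
$\rho(\sL(\pi)(\chi))=\sL(\pi)(\chi')$.
\end{proof}

\end{document}
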